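\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\cp}{\operatorname{cp}}

\title{The exact maximum difference between\\ the clique partition and clique covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1982 Erd\H{o}s asked for the maximum $\sigma_n$ of $\cp(G)-\cc(G)$ over all graphs $G$ on $n$ vertices, where $\cp$ and $\cc$ are the clique partition and clique covering numbers. Ning recently proved that $\sigma_n=n^2/4-\Theta(n^{4/3})$. We determine $\sigma_n$ exactly, together with all extremal graphs, for every $n\ge10^{14}$. In particular,
\[
 \sigma_n=\frac{n^2}{4}-\frac{3}{2^{5/3}}\,n^{4/3}+\frac34\,n+O(n^{2/3}),
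\]
and we find the term of order $n^{2/3}$, which oscillates. We also show that if $t\to\infty$ and $t=o(n^2)$, then the maximum of $\cp(G)$ subject to $\cc(G)\le t$ is $n^2/4-(1+o(1))n^2/\sqrt{8t}$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $\cc(G)$ be the least number of cliques covering the edges of $G$, and let $\cp(G)$ be the least number of cliques partitioning them. Put
\[
 \sigma(G)=\cp(G)-\cc(G),\qquad
 \sigma_n=\max_{|V(G)|=n}\sigma(G),\qquad
 d_n=\lfloor n^2/4\rfloor-\sigma_n .
\]

\subsection*{Previous results}

Erd\H{o}s, Goodman and P\'osa \cite{EGP} proved that $\cp(G)\le\lfloor n^2/4\rfloor$ for every graph on $n$ vertices. Erd\H{o}s asked in 1982 how large $\sigma(G)$ can be, and Caccetta, Erd\H{o}s, Ordman and Pullman \cite{CEOP} showed that $d_n=O(n^{3/2})$. Erd\H{o}s, Faudree and Ordman asked whether $d_n=O(n)$; see \cite[Problem~66]{ChungProblems}. Ning \cite{Ning} answered this in the negative by proving that
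\[
 C_2n^{4/3}\le d_n\le C_1n^{4/3}
\]
for large $n$, with absolute constants $C_1,C_2>0$. To our knowledge this is the best previous result. Its proof gives constants that differ by a factor of more than $10^4$, and it leaves open whether $d_n/n^{4/3}$ converges.

\subsection*{New results}

For integers $1\le x\le m$, let $C(m,x)$ be the disjoint union of $x$ cliques whose orders sum to $m$ and differ by at most one. Its number of edges is
\begin{equation}\label{eq:tau}
 \tau(m,x)=km-\binom{k+1}{2}x
 \qquad\text{for any integer $k$ with } k\le m/x\le k+1 .
\end{equation}
Given $n$, call a triple of integers $(m,x,y)$ \emph{admissible} if $1\le x\le m$ and $1\le y\le n-m$. For such a triple, define
\begin{align*}
 G_n(m,x,y)&=C(m,x)\vee C(n-m,y),\\
 \Phi_n(m,x,y)&=m(n-m)-2\tau(m,x)-\tau(n-m,y)-xy .
\end{align*}
Here $\vee$ is the join, in which all edges between the two graphs are added. An admissible triple is \emph{optimal} if it maximizes $\Phi_n$.

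\begin{theorem}\label{thm:exact}
For every $n\ge10^{14}$,
\[
 \sigma_n=\max\{\Phi_n(m,x,y):(m,x,y)\text{ admissible}\}.
\]
A graph $G$ on $n$ vertices has $\sigma(G)=\sigma_n$ if and only if $G\cong G_n(m,x,y)$ for an optimal triple $(m,x,y)$.
\end{theorem}

The next theorem evaluates this maximum. Throughout the paper
\[
 \kappa=(n/4)^{1/3},
\]
and $\|s\|$ is the distance from $s$ to the nearest integer.

\begin{theorem}\label{thm:expansion}
\leavevmode
\begin{enumerate}
\item[(a)] As $n\to\infty$,
\[
 d_n=\frac{3}{2^{5/3}}\,n^{4/3}-\frac34\,n
 +\frac{3\|\kappa\|^2+\|3\kappa\|^2}{2}\,\kappa^2+O(n^{1/3}).
\]
In particular, $d_n/n^{4/3}\to3\cdot2^{-5/3}=0.9449\ldots$
\item[(b)] Every optimal triple satisfies
\[
 m=\frac n2+O(1),\qquad \frac mx=\kappa+O(1),\qquad \frac{n-m}{y}=2\kappa+O(1).
\]
\item[(c)] For all sufficiently large $n$, $\sigma_n$ is the maximum of $\Phi_n$ over the at most $80$ triples with
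\[
 \bigl|m-\lceil n/2\rceil\bigr|\le2,\qquad
 x\in\Bigl\{\Bigl\lfloor\frac mk\Bigr\rfloor,\Bigl\lceil\frac mk\Bigr\rceil\Bigr\},\qquad
 y\in\Bigl\{\Bigl\lfloor\frac{n-m}{\ell}\Bigr\rfloor,\Bigl\lceil\frac{n-m}{\ell}\Bigr\rceil\Bigr\},
\]
where $k\in\{\lfloor\kappa\rfloor,\lceil\kappa\rceil\}$ and $k+\ell\in\{\lfloor3\kappa\rfloor,\lceil3\kappa\rceil\}$.
\end{enumerate}
\end{theorem}

Ning's construction is also a join of two unions of cliques, but it uses cliques of the same order on both sides. Part (b) shows that in an extremal graph the cliques on one side are about twice as large as those on the other.

The method also gives the asymptotic trade-off between the two parameters.

\begin{theorem}\label{thm:tradeoff}
Let $t=t(n)$ satisfy $t\to\infty$ and $t=o(n^2)$. Then
\[
 \max\{\cp(G):|V(G)|=n,\ \cc(G)\le t\}
 =\frac{n^2}{4}-(1+o(1))\frac{n^2}{\sqrt{8t}} .
\]
\end{theorem}

\subsection*{Method}

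Erd\H{o}s, Faudree and Ordman \cite[Lemma~4]{EFO} showed that if a cut of $G$ has $s$ crossing edges, and $a$ and $b$ edges inside its two sides, then $\cp(G)\ge s-2a-b$. Our main tool, Proposition~\ref{prop:packing}, is a converse for graphs with $\cp(G)$ close to $n^2/4$. When $b$ exceeds $a$ by a suitable margin, it has no error term, and each atypical vertex strictly improves the bound. This is what makes an exact result possible.

The starting point is a rough structural statement due to Ning \cite{Ning}, which we reprove in Section~\ref{sec:rough}. Greedy packing of small cliques across a nearly complete cut is a familiar technique; see Zhang \cite{Zhang} for a recent use in a different decomposition problem.

\section{Preliminaries and the construction}

We use two results without proof.

\begin{theorem}[Tur\'an \cite{Turan}, in complementary form]\label{thm:turan}
A graph with $m\ge1$ vertices and independence number $x$ has at least $\tau(m,x)$ edges. Equality holds only for $C(m,x)$.
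\end{theorem}

\begin{theorem}[Gy\H{o}ri--Kostochka \cite{GK}, Chung \cite{Chung}, Kahn \cite{Kahn}]\label{thm:weight}
Every graph on $n$ vertices has a clique partition $\mathcal Q$ with $\sum_{Q\in\mathcal Q}|Q|\le n^2/2$.
\end{theorem}

Put $\psi(s)=(s-\lfloor s\rfloor)(\lfloor s\rfloor+1-s)$, so that $0\le\psi\le1/4$. From \eqref{eq:tau} we obtain, for $1\le x\le m$,
\begin{gather}
 2\tau(m,x)=\frac{m^2}{x}-m+x\,\psi\Bigl(\frac mx\Bigr),\label{eq:tau-exact}\\
 \frac{m^2}{x}-m\le2\tau(m,x)\le\frac{m^2}{x},\label{eq:tau-bounds}\\
 \tau(m+1,x)-\tau(m,x)=\lfloor m/x\rfloor.\label{eq:tau-step}
\end{gather}

We write $e(X)$ for the number of edges of $G$ inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. If $I$ and $J$ are disjoint independent sets, then a clique contains at most one edge between them. Hence
\begin{equation}\label{eq:cc}
 \cc(G)\ge e(I,J).
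\end{equation}

\begin{lemma}\label{lem:construction}
Let $G=G_n(m,x,y)$ for an admissible triple. Then
\[
 \cc(G)\le xy,\qquad \cp(G)\ge m(n-m)-2\tau(m,x)-\tau(n-m,y).
\]
In particular, $\sigma(G)\ge\Phi_n(m,x,y)$.
\end{lemma}

\begin{proof}
The $xy$ unions of a component of $C(m,x)$ with a component of $C(n-m,y)$ are cliques, and they cover all edges.

The second bound is the inequality of Erd\H{o}s, Faudree and Ordman; we include the short proof. Give weight $-2$ to the edges of $C(m,x)$, weight $-1$ to the edges of $C(n-m,y)$, and weight $1$ to all other edges. A clique with $i$ vertices on the first side and $j$ on the second has weight
\[
 ij-i(i-1)-\frac{j(j-1)}2
 =1-\frac{(i-1)(i-2)}2-\frac{(j-i)(j-i-1)}2\le1 .
\]
So the size of any clique partition is at least the total weight of the edges.
\end{proof}

\section{Rough structure}\label{sec:rough}

Let $(A,B)$ be a cut of $G$, that is, a partition of $V(G)$ into two sets. A \emph{cross pair} has one vertex in each set, and it is \emph{missing} if it is not an edge. An edge inside $A$ or inside $B$ is \emph{internal}. The cut is \emph{maximum} if $e(A,B)$ is as large as possible.

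The next lemma is essentially contained in \cite{Ning}, and we follow that proof. The choice of the first cut is the standard maximum-degree argument, as in \cite{Furedi}.

\begin{lemma}\label{lem:rough}
Let $G$ have $n$ vertices and $\cp(G)\ge n^2/4-D$, where $0\le D\le10^{-9}n^2$. Let $(A,B)$ be a maximum cut with $\mu$ missing pairs and $L$ internal edges. Then
\[
 (|A|-n/2)^2+\mu\le6D\qquad\text{and}\qquad L\le48D .
\]
\end{lemma}

\begin{proof}
Choose a clique partition $\mathcal Q$ minimizing $\sum_{Q\in\mathcal Q}|Q|$. All its members have order at least two. Let $r$ be the number of members of order at least three. Theorem~\ref{thm:weight} gives $2|\mathcal Q|+r\le n^2/2$, so $r\le2D$. The members of order two form a spanning subgraph $H$ with $e(H)=|\mathcal Q|-r\ge n^2/4-3D$. The graph $H$ is triangle-free, since replacing three edges by a triangle would decrease $\sum|Q|$.

Let $X$ be the neighbourhood in $H$ of a vertex of maximum degree in $H$, and let $Y=V(G)\setminus X$. Then $H[X]$ has no edges, and
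\[
 e(H)+e(H[Y])=\sum_{v\in Y}d_H(v)\le|X||Y|\le n^2/4 .
\]
Thus $e(H[Y])\le3D$ and $e(X,Y)\ge n^2/4-6D$. If $\mu'$ is the number of missing pairs of the cut $(X,Y)$ in $G$, this says that $(|X|-n/2)^2+\mu'\le6D$. In particular, $|X|/|Y|$ lies between $3/4$ and $4/3$. Restricting the members of $\mathcal Q$ to $X$ or to $Y$ shows that both $\cp(G[X])$ and $\cp(G[Y])$ are at most $r+3D\le5D$.

Identify $X$ with the integers modulo $|X|$, and give each edge $uv$ of $G[X]$ the colour $u+v$. Every colour class is a matching. Assign the $\min\{|X|,|Y|\}$ largest classes to distinct vertices of $Y$. For each edge $uv$ in a class assigned to $w$, form the triple $uvw$. There are at least $\frac34e(X)$ such triples, and no two share a pair. So at least $\frac34e(X)-\mu'$ of them are triangles of $G$. Take these triangles, a minimum clique partition of $G[Y]$, and all remaining edges singly. Each triangle saves two cliques, so
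\[
 \frac{n^2}4-D\le\cp(G)
 \le5D+e(X)+\Bigl(\frac{n^2}4-\mu'\Bigr)-2\Bigl(\frac34e(X)-\mu'\Bigr)
 \le\frac{n^2}4+11D-\frac{e(X)}2 .
\]
Hence $e(X)\le24D$. In the same way, $e(Y)\le24D$.

Finally, $e(A,B)\ge e(X,Y)$. Therefore $L\le e(X)+e(Y)\le48D$, and
\[
 (|A|-n/2)^2+\mu=n^2/4-e(A,B)\le6D.\qedhere
\]
\end{proof}

\section{A sharp upper bound for the clique partition number}

A \emph{defect} of a cut is an internal edge or a missing pair. Let $\beta(v)$ be the number of defects containing the vertex $v$.

\begin{proposition}\label{prop:packing}
Let $G$ have $n\ge100$ vertices and $\cp(G)\ge n^2/4-10^{-9}n^2$. Let $(A,B)$ be a maximum cut, and let $0<\Delta\le n/100$. Put
\[
 S=\{v:\beta(v)>\Delta\},\quad A_0=A\setminus S,\quad B_0=B\setminus S,\quad
 a=e(A_0),\quad b=e(B_0),
\]
and let $\mu_0$ be the number of missing pairs between $A_0$ and $B_0$. Then
\[
 \cp(G)\le|A||B|-\mu_0-a-b-\min\{a,\,b-4\Delta^2\}-\frac{\Delta|S|}{4}.
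\]
\end{proposition}

\begin{proof}
Let $\mu$ and $L$ be as in Lemma~\ref{lem:rough}, and let $M=\mu+L$ be the number of defects. That lemma gives $M\le54\cdot10^{-9}n^2$ and $|A|,|B|\ge0.49n$. Put
\[
 W=\{v:\beta(v)>n/100\}\subseteq S .
\]
Since $\sum_v\beta(v)=2M$, we have $|W|\le200M/n$, and hence
\begin{equation}\label{eq:W}
 |W|+\sqrt{2M}\le n/1000 .
\end{equation}

We choose edge-disjoint cliques in three steps. At any moment, an edge is \emph{used} if it lies in a clique already chosen, and a cross pair is \emph{blocked} if it is missing or used. Each chosen clique will be a triangle meeting both sides or a $K_4$ with two vertices on each side. Such a clique has twice as many cross edges as internal edges. So there are never more than $\mu+2L\le2M$ blocked pairs.

\medskip\noindent\emph{Step 1: copies of $K_4$.}
Choose a maximal family of edge-disjoint copies of $K_4$, each with two vertices in $A_0$ and two in $B_0$. Let $N_4$ be its size. A copy containing $v$ uses one internal edge and two cross edges at $v$. So after this step every vertex $v$ lies in at most $2\beta(v)$ blocked pairs.

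Suppose that $N_4<a$, and let $uv$ be an unused edge inside $A_0$. At most $4\Delta$ vertices of $B_0$ form a blocked pair with $u$ or $v$. These vertices meet at most $4\Delta^2$ edges of $G[B_0]$. By maximality, every other edge of $G[B_0]$ is used, so $N_4\ge b-4\Delta^2$. In all cases,
\begin{equation}\label{eq:N4}
 N_4\ge\min\{a,\,b-4\Delta^2\}.
\end{equation}

\medskip\noindent\emph{Step 2: triangles through $W$.}
Process the vertices $v\in W$ one at a time. Each triangle chosen in this step will contain exactly one vertex of $W$, namely the one being processed. So when we reach $v$, no edge at $v$ has been used.

Let $i(v)$ be the number of internal edges at $v$. Let $X_v$ and $Y_v$ be the sets of neighbours of $v$ outside $W$ on its own side and on the other side, respectively. Since the cut is maximum, $v$ has at least $i(v)$ neighbours on the other side. Thus $|X_v|,|Y_v|\ge i(v)-|W|$.

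Take a maximal matching of unblocked pairs between $X_v$ and $Y_v$. Every pair formed by an unmatched vertex of $X_v$ and an unmatched vertex of $Y_v$ is blocked. So one of the two sets has at most $\sqrt{2M}$ unmatched vertices, and the matching has at least $i(v)-|W|-\sqrt{2M}$ edges. For each edge $uw$ of the matching, choose the triangle $vuw$. By \eqref{eq:W}, at most $n/1000$ internal edges at $v$ remain unused.

A vertex $u\notin W$ lies in at most one of these triangles for each $v\in W$. So after this step it lies in at most $2\beta(u)+2|W|\le0.022n$ blocked pairs.

\medskip\noindent\emph{Step 3: the other internal edges.}
Process the unused internal edges $uv$ with $u,v\notin W$ one at a time. For each, choose a triangle $uvw$ whose \emph{apex} $w$ is on the other side, such that $w\notin W$, the pairs $uw$ and $vw$ are unblocked, and $w$ has so far been an apex in this step fewer than $n/100$ times.

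This is always possible. Throughout the step, a vertex outside $W$ lies in at most
\[
 0.022n+\frac n{100}+2\Bigl(\frac n{100}+1\Bigr)\le\frac n{10}
\]
blocked pairs. Here the second term accounts for its own internal edges, and the third for the triangles of which it is the apex. At most $100M/n$ vertices have been an apex at least $n/100$ times. So at most $n/5+|W|+100M/n<0.49n$ vertices on the other side are excluded.

\medskip\noindent\emph{Counting.}
Let $N_3$ be the number of triangles chosen, and let $U$ be the number of internal edges that are still unused. Each of these edges meets $W$, so $U\le n|W|/1000$. Also $L=2N_4+N_3+U$. Taking all unused edges as cliques of order two, we obtain
\begin{align}
 \cp(G)&\le N_4+N_3+U+\bigl(|A||B|-\mu-4N_4-2N_3\bigr)\notag\\
 &=|A||B|-M-N_4+2U.\label{eq:count}
\end{align}
Let $R$ be the number of defects meeting $S$, so that $M=\mu_0+a+b+R$. Since $R\ge\frac12\sum_{v\in S}\beta(v)$, we have both $R\ge\Delta|S|/2$ and $R\ge n|W|/200\ge5U$. Hence $R-2U\ge R/2\ge\Delta|S|/4$. The proposition now follows from \eqref{eq:N4} and \eqref{eq:count}.
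\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Let $n\ge10^{14}$, so that $n=4\kappa^3$ with $\kappa>29000$. Let $f$ be the maximum of $\Phi_n$, and put
\[
 D=6.01\kappa^4,\qquad \Delta=\kappa^2/10 .
\]
Then $D\le10^{-9}n^2$ and $\Delta\le n/100$. Applying \eqref{eq:tau-bounds} to the triple $(\lfloor n/2\rfloor,\lceil2\kappa^2\rceil,\lceil\kappa^2\rceil)$ gives
\[
 \frac{n^2}4-f\le\frac14+\frac{(2\kappa^3)^2}{2\kappa^2}
 +\frac{(2\kappa^3+\frac12)^2}{2\kappa^2}+(2\kappa^2+1)(\kappa^2+1)
 \le6\kappa^4+4\kappa^2\le D .
\]

Let $G$ be any graph on $n$ vertices with $\sigma(G)\ge f$. We show that $\sigma(G)=f$ and that $G\cong G_n(m,x,y)$ for an optimal triple. Together with Lemma~\ref{lem:construction}, this proves the theorem.

We have $\cp(G)\ge\sigma(G)\ge n^2/4-D$. Take a maximum cut $(A,B)$ and use the notation of Proposition~\ref{prop:packing}, naming the sides so that $a\le b$. Let $x$ and $y$ be the independence numbers of $G[A_0]$ and $G[B_0]$. By \eqref{eq:cc},
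\begin{equation}\label{eq:ccxy}
 \cc(G)\ge xy-\mu_0 .
\end{equation}
When we subtract this from the bound of Proposition~\ref{prop:packing}, the term $\mu_0$ cancels:
\begin{equation}\label{eq:main}
 \frac{n^2}4-D\le\sigma(G)\le|A||B|-xy-a-b-\min\{a,\,b-4\Delta^2\}-\frac{\Delta|S|}4 .
\end{equation}
In particular, $|S|\le4(D+4\Delta^2)/\Delta=242\kappa^2$. Lemma~\ref{lem:rough} gives $\bigl||A|-n/2\bigr|\le7\kappa^2$. Therefore
\begin{equation}\label{eq:sizes}
 |A_0|,|B_0|\ge2\kappa^3-249\kappa^2\ge1.99\kappa^3 .
\end{equation}
Thus $x,y\ge1$, and Theorem~\ref{thm:turan} with \eqref{eq:tau-bounds} gives
\begin{equation}\label{eq:ab}
 2a+|A_0|\ge|A_0|^2/x,\qquad 2b+|B_0|\ge|B_0|^2/y .
\end{equation}

\medskip\noindent\emph{The minimum in \eqref{eq:main} equals $a$.}
Suppose not. Since $a\le b$, we have $a+2b\ge\frac32(a+b)$. Then \eqref{eq:main}, \eqref{eq:ab}, the AM--GM inequality and \eqref{eq:sizes} give
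\begin{align*}
 D&\ge xy+\frac32(a+b)-4\Delta^2
 \ge xy+\frac{3|A_0|^2}{4x}+\frac{3|B_0|^2}{4y}-\frac{3n}4-4\Delta^2\\
 &\ge3\Bigl(\frac9{16}\cdot1.99^4\Bigr)^{1/3}\kappa^4-3\kappa^3-0.04\kappa^4 .
\end{align*}
The first coefficient exceeds $6.18$, so $D>6.1\kappa^4$, a contradiction.

\medskip\noindent\emph{The set $S$ is empty.}
Now \eqref{eq:main} shows that $xy+2a+b\le D$. By \eqref{eq:sizes} and \eqref{eq:ab},
\[
 x,y\ge\frac{(1.99\kappa^3)^2}{2D+n}\ge\frac{\kappa^2}4,
\]
so $n/x$ and $n/y$ are at most $16\kappa$. By Theorem~\ref{thm:turan} and \eqref{eq:tau-step},
\begin{equation}\label{eq:restore}
\begin{aligned}
 a&\ge\tau(|A_0|,x)\ge\tau(|A|,x)-16\kappa\,|S\cap A|,\\
 b&\ge\tau(|B_0|,y)\ge\tau(|B|,y)-16\kappa\,|S\cap B|.
\end{aligned}
\end{equation}
The triple $(|A|,x,y)$ is admissible, and substituting \eqref{eq:restore} in \eqref{eq:main} yields
\[
 f\le\sigma(G)\le\Phi_n(|A|,x,y)-\Bigl(\frac{\kappa^2}{40}-32\kappa\Bigr)|S| .
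\]
The bracket is positive because $\kappa>1280$. Hence $S=\varnothing$, the triple $(|A|,x,y)$ is optimal, and $\sigma(G)=f$. Moreover, equality holds in \eqref{eq:ccxy} and \eqref{eq:restore}. By the equality case of Theorem~\ref{thm:turan},
\[
 G[A]\cong C(|A|,x),\qquad G[B]\cong C(|B|,y).
\]

\medskip\noindent\emph{No cross pair is missing.}
Suppose that $uv$ is missing, with $u\in A$. Since $x\le D/y\le25\kappa^2\le|A|/2$, every component of $G[A]$ has at least two vertices. So $G[A]$ has an independent set $I$ of size $x$ that avoids $u$. Let $J$ be an independent set of size $y$ in $G[B]$. At most $\mu_0-1$ pairs between $I$ and $J$ are missing, so \eqref{eq:cc} gives $\cc(G)\ge xy-\mu_0+1$. This contradicts equality in \eqref{eq:ccxy}. Hence $G\cong G_n(|A|,x,y)$. \qed

\section{Proof of Theorem~\ref{thm:expansion}}

For an admissible triple, put
\[
 m'=n-m,\quad z=m-\frac n2,\quad p=\frac mx,\quad q=\frac{m'}y,\quad
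 \Lambda=\frac{n^2}4-\Phi_n(m,x,y).
\]
By Theorem~\ref{thm:exact}, $d_n=\min\Lambda+O(1)$. Note that $6\kappa^4=3\cdot2^{-5/3}n^{4/3}$ and $3\kappa^3=3n/4$. By \eqref{eq:tau-exact},
\begin{equation}\label{eq:Lambda}
 \Lambda=z^2-\frac z2-3\kappa^3+T_1+T_2+T_3+x\psi(p)+\frac y2\psi(q),
\end{equation}
where
\[
 T_1=mp,\qquad T_2=\frac{m'q}2,\qquad T_3=xy=\frac{mm'}{pq}.
\]

\medskip\noindent\emph{A local expansion.}
Write $u=p-\kappa$ and $w=q-2\kappa$. Suppose that
\begin{equation}\label{eq:local}
 z=O(\kappa),\qquad u=O(1),\qquad w=O(1).
\end{equation}
Since $m=2\kappa^3+z$ and $m'=2\kappa^3-z$, we have $x=2\kappa^2+O(\kappa)$, $y=\kappa^2+O(\kappa)$, and
\begin{align*}
 T_1+T_2&=4\kappa^4+(2u+w)\kappa^3+O(\kappa),\\
 T_3&=2\kappa^4-(2u+w)\kappa^3+\bigl(2u^2+uw+\tfrac12w^2\bigr)\kappa^2+O(\kappa).
\end{align*}
So, under \eqref{eq:local},
\begin{equation}\label{eq:expand}
 \Lambda=6\kappa^4-3\kappa^3+z^2+g(p,q)\kappa^2+O(\kappa),
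\end{equation}
where
\[
 g(p,q)=2u^2+uw+\tfrac12w^2+2\psi(p)+\tfrac12\psi(q).
\]

On a unit square with integer corners, the terms in $p^2$ and in $q^2$ cancel. Thus $g$ is affine in each variable separately on the square, and its minimum there is attained at a corner. At an integer point,
\begin{equation}\label{eq:g}
 g(k,\ell)=\tfrac12\bigl(3(k-\kappa)^2+(k+\ell-3\kappa)^2\bigr).
\end{equation}
The integers $k$ and $k+\ell$ can be chosen independently, so the minimum of $g$ on $\mathbb R^2$ is
\[
 \gamma=\tfrac12\bigl(3\|\kappa\|^2+\|3\kappa\|^2\bigr).
\]

We also record the effect of rounding. Suppose that $z=O(\kappa)$, and that $k=\kappa+O(1)$ and $\ell=2\kappa+O(1)$ are integers with $|x-m/k|<1$ and $|y-m'/\ell|<1$. Since $\psi$ is $1$-Lipschitz, we then have
\begin{equation}\label{eq:round}
 p=k+O(1/\kappa),\qquad q=\ell+O(1/\kappa),\qquad g(p,q)=g(k,\ell)+O(1/\kappa).
\end{equation}

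\medskip\noindent\emph{Proof of (a).}
Choose integers $k,\ell$ with $g(k,\ell)=\gamma$, and take $m=\lfloor n/2\rfloor$, $x=\lfloor m/k\rfloor$ and $y=\lfloor m'/\ell\rfloor$. By \eqref{eq:expand} and \eqref{eq:round},
\begin{equation}\label{eq:upper}
 \min\Lambda\le6\kappa^4-3\kappa^3+\gamma\kappa^2+O(\kappa).
\end{equation}

Now consider any optimal triple. We show that it satisfies \eqref{eq:local}. The geometric mean of $T_1,T_2,T_3$ is
\[
 \theta=2\kappa^4\Bigl(1-\frac{z^2}{4\kappa^6}\Bigr)^{2/3}\ge2\kappa^4-\frac{z^2}{2\kappa^2}.
\]
Hence \eqref{eq:Lambda} and \eqref{eq:upper} give
\[
 \Bigl(1-\frac{3}{2\kappa^2}\Bigr)z^2-\frac z2+(T_1+T_2+T_3-3\theta)\le\gamma\kappa^2+O(\kappa).
\]
The last bracket on the left is nonnegative. So $z=O(\kappa)$, $\theta=2\kappa^4+O(1)$, and $T_1+T_2+T_3-3\theta=O(\kappa^2)$. Write $T_i=\theta e^{s_i}$. Then $s_1+s_2+s_3=0$, and so
\[
 \sum_{i=1}^3\bigl(e^{s_i}-1-s_i\bigr)=O(\kappa^{-2}).
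\]
Each summand is nonnegative, and it follows that $s_i=O(1/\kappa)$. Therefore $p=T_1/m=\kappa+O(1)$ and $q=2T_2/m'=2\kappa+O(1)$. This proves \eqref{eq:local}.

Since $g\ge\gamma$, the expansion \eqref{eq:expand} now gives the lower bound matching \eqref{eq:upper}. This proves (a). It also shows that every optimal triple satisfies
\begin{equation}\label{eq:gopt}
 g(p,q)\le\gamma+O(1/\kappa).
\end{equation}

\medskip\noindent\emph{Proof of (b).}
It remains to show that $z=O(1)$ for an optimal triple. For large $n$ the triples $(m\pm1,x,y)$ are admissible. Comparing their values of $\Phi_n$ with that of $(m,x,y)$ by means of \eqref{eq:tau-step} gives
\begin{equation}\label{eq:z}
 \Bigl\lfloor\frac{m'-1}y\Bigr\rfloor-2\Bigl\lfloor\frac mx\Bigr\rfloor-1
 \le2z\le
 \Bigl\lfloor\frac{m'}y\Bigr\rfloor-2\Bigl\lfloor\frac{m-1}x\Bigr\rfloor+1 .
\end{equation}
Both bounds are $q-2p+O(1)=O(1)$.

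\medskip\noindent\emph{Proof of (c).}
Start with an optimal triple, and let $j=\lfloor m/x\rfloor$. By \eqref{eq:tau}, $\Phi_n$ is an affine function of $x$ on the integers in $[m/(j+1),m/j]$. So we may replace $x$ by one of $\lceil m/(j+1)\rceil$ and $\lfloor m/j\rfloor$ and keep the triple optimal. Then do the same for $y$. We obtain an optimal triple with $|x-m/k|<1$ and $|y-m'/\ell|<1$ for some integers $k=\kappa+O(1)$ and $\ell=2\kappa+O(1)$.

By \eqref{eq:g}, \eqref{eq:round} and \eqref{eq:gopt},
\[
 3(k-\kappa)^2+(k+\ell-3\kappa)^2\le3\|\kappa\|^2+\|3\kappa\|^2+O(1/\kappa).
\]
Each term on the left is at least the corresponding term on the right. So for large $n$, both $|k-\kappa|$ and $|k+\ell-3\kappa|$ are at most $0.6$. Thus $k$ and $\ell$ are as stated in (c). Also, the integer $\ell-2k=(k+\ell-3\kappa)-3(k-\kappa)$ has absolute value at most $2$.

By \eqref{eq:round}, the floors in \eqref{eq:z} with denominator $x$ lie in $\{k-1,k\}$, and those with denominator $y$ lie in $\{\ell-1,\ell\}$. Hence
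\[
 -4\le\ell-2k-2\le2z\le\ell-2k+3\le5 .
\]
For either parity of $n$, this gives $|m-\lceil n/2\rceil|\le2$. The number of listed triples is at most $5\cdot2^4=80$. \qed

\section{Proof of Theorem~\ref{thm:tradeoff}}

Put $D=n^2/\sqrt t$. The hypotheses give $n=o(D)$ and $D=o(n^2)$.

For the lower bound, take $m=\lfloor n/2\rfloor$, $x=\lfloor\sqrt{2t}\rfloor$ and $y=\lfloor\sqrt{t/2}\rfloor$. This triple is admissible for large $n$. By Lemma~\ref{lem:construction} and \eqref{eq:tau-bounds}, the graph $G_n(m,x,y)$ has clique covering number at most $t$ and clique partition number at least
\[
 m(n-m)-\frac{m^2}x-\frac{(n-m)^2}{2y}=\frac{n^2}4-(1+o(1))\frac{D}{\sqrt8}.
\]

For the upper bound, let $\cc(G)\le t$. We may assume that $\cp(G)\ge n^2/4-D$. Apply Proposition~\ref{prop:packing} with $\Delta=nt^{-3/8}$, naming the sides so that $a\le b$. Since $\Delta^2=o(D)$, we get
\begin{equation}\label{eq:trade}
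 \cp(G)\le\frac{n^2}4-2a-b+o(D).
\end{equation}
By Lemma~\ref{lem:rough}, we have $|A|=n/2+o(n)$, $\mu_0=o(n^2)$ and $|S|\le108D/\Delta=o(n)$. So the set $E_0$ of edges $uv$ with $u\in A_0$ and $v\in B_0$ has size $(1+o(1))n^2/4$.

We now use random independent sets, as in the usual proof of the Caro--Wei bound \cite{AS}. Let $F$ be the disjoint union of $G[A_0]$ and $G[B_0]$, and put $h(v)=d_F(v)+1$. Order $A_0$ and $B_0$ independently and uniformly at random. Let $I\subseteq A_0$ and $J\subseteq B_0$ consist of the vertices that precede all their neighbours in $F$. Both are independent sets of $G$. Taking expectations in \eqref{eq:cc} gives
\[
 t\ge\sum_{uv\in E_0}\frac1{h(u)h(v)} .
\]
By H\"older's inequality,
\[
 |E_0|^3\le\Bigl(\sum_{uv\in E_0}\frac1{h(u)h(v)}\Bigr)
 \Bigl(\sum_{uv\in E_0}h(u)\Bigr)\Bigl(\sum_{uv\in E_0}h(v)\Bigr)
 \le t\,|A_0||B_0|\,(2a+n)(2b+n).
\]
Hence $(2a+n)(2b+n)\ge(1-o(1))D^2/16$. By the AM--GM inequality,
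\[
 2a+b+\frac{3n}2\ge\sqrt{2(2a+n)(2b+n)}\ge(1-o(1))\frac{D}{\sqrt8}.
\]
Since $n=o(D)$, the upper bound follows from \eqref{eq:trade}. \qed

\bigskip\noindent\textbf{Remark.}
We have not optimized the threshold $10^{14}$. Lemma~\ref{lem:construction} gives $\sigma_n\ge\max\Phi_n$ for every $n\ge2$, but we do not know whether equality holds for all $n$ below the threshold.

\end{document}
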